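\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}

\newcounter{sect}
\newcommand{\nextsect}{\par\bigskip\noindent\stepcounter{sect}{\bf\thesect.} }
\newenvironment{statement}[1]%
  {\par\medskip\noindent{\bf #1~\thesect.}\ \itshape}{\par\medskip}

\title{Marked quivers and nilpotent endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of Roiter's criterion for a $k$-marked quiver to be
tame or of finite type [1, Section~7]. We compute in two ways the dimension
of the set of pairs formed by a representation and a nilpotent endomorphism
of it, and the criterion becomes a statement about sums of squares. No
reduction functors and no list of wild problems are needed. The special
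cases assumed in~[1], namely unmarked quivers and the Gelfand problem, are
obtained together with the rest. The one theorem on matrix problems that we
quote is the general tame--wild alternative. It serves only to present
one-parameter families as straight lines, and the assertions on finite type
do not depend on it. Earlier work is discussed in the Appendix.

The field $k$ is algebraically closed. Matrices act on rows, so $fg$ means
first $f$, then $g$. All sets whose dimension we take are constructible, and
the empty set has codimension~$\infty$.

\nextsect
We use the terminology of [1]. A {\it vectroid} $V$ is a $k$-subcategory of
the category of finite dimensional vector spaces whose objects are pairwise
non-isomorphic in $V$ and have local endomorphism algebras. Its set of
objects is assumed finite and nonempty. The additive closure $\oplus V$
consists of the spaces $X=\bigoplus_{A\in V}A^{n_A}$, and
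$E(X)\subset\End_kX$ denotes the endomorphism algebra of $X$ in $\oplus V$.

The {\it linear} vectroid $k_m$ has $m$ objects of dimension one, with a
nonzero morphism from the $i$th to the $j$th exactly when $i\le j$. We write
$k$ for $k_1$. The vectroid $V^\circ$ consists of the dual spaces and
transposed maps. In the disjoint union $V\sqcup W$ all morphisms between the
two parts are zero, and $V\sqcup k_0=V$.

A {\it $k$-marked quiver} $Q_M$ is a finite connected quiver $Q$ with at
least one arrow, together with a vectroid $V_x$ at each vertex $x$. For a
family $X=(X_x)$, $X_x\in\oplus V_x$, put
$$
E(X)=\prod_xE(X_x),\qquad R(X)=\bigoplus_{x\to y}\Hom_k(X_x,X_y),
$$
where $x\to y$ runs over the arrows. The points $U=(U_\alpha)$ of $R(X)$ are
the {\it representations} on $X$. The algebra $\End U$ consists of those
$f\in E(X)$ for which $f_xU_\alpha=U_\alpha f_y$ for all $\alpha:x\to y$.
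The isomorphism classes are the orbits of the group of units $E(X)^*$.
Idempotents split, so the Krull--Schmidt theorem holds.

We say that $Q_M$ has {\it finite type} if it has finitely many
indecomposables up to isomorphism. It is {\it tame} if it has infinitely
many, but each $R(X)$ contains a finite union of points and affine lines
meeting all indecomposable orbits. It is {\it wild} if some $R(X)$ contains
an affine plane of pairwise non-isomorphic indecomposables. The type of a
vectroid $V$ is by definition that of the marked quiver $k\to V$.

Here is Sergeichuk's form [2, Section~3] of Drozd's alternative [3]. Let
$\Gamma$ be an algebra of upper triangular $t\times t$ matrices containing
the diagonal part of each of its elements, and let
$\mathcal M\subset k^{t\times t}$ be a $\Gamma$-subbimodule. Replacing the
entries by blocks subject to the same linear equations, we get algebras
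$\Gamma_{\underline n}$ whose units act by conjugation on spaces
$\mathcal M_{\underline n}$. {\it Either for all block sizes $\underline n$
the indecomposable orbits have a system of representatives which is a finite
union of points and lines, or for some $\underline n$ they have a system of
representatives which contains a plane.}

To apply this, let $X_x$ be the sum of all objects of $V_x$. Let
$\Gamma=E(X)$ and $\mathcal M=R(X)$ act on
$\bigoplus_{x\to y}(X_x\oplus X_y)$, where $U_\alpha$ maps the first summand
of the term $\alpha$ to the second. The algebra $\Gamma$ is basic, so it has
the required form in a suitable basis. The pairs
$(\Gamma_{\underline n},\mathcal M_{\underline n})$ are then the pairs
$(E(Y),R(Y))$ for all families $Y$. In our terms the alternative thus reads
as follows.

\begin{statement}{Theorem}
A $k$-marked quiver which is not wild is tame or has finite type.
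\end{statement}

\nextsect
We regard a partition $\lambda=(\lambda(1)\ge\lambda(2)\ge\cdots)$ as an
integer vector and write
$$
|\lambda|=\sum_j\lambda(j),\qquad
\langle\lambda,\mu\rangle=\sum_j\lambda(j)\mu(j),\qquad
\|\lambda\|^2=\langle\lambda,\lambda\rangle .
$$
The {\it type} of a nilpotent operator $f$ is the partition
$\lambda(j)=\rank f^{j-1}-\rank f^j$, which counts the Jordan blocks of size
at least $j$. Types add under direct sums, and the zero operator in
dimension $d$ has type $(d)$. If $f,g$ have types $\lambda,\mu$, then
\begin{equation}\label{frob}
\dim\{u\mid fu=ug\}=\langle\lambda,\mu\rangle ,
\end{equation}
since for Jordan blocks of sizes $r,s$ both sides equal $\min(r,s)$. Hence
the matrices of type $\lambda$ have codimension $\|\lambda\|^2$ in the full
matrix algebra, and the set of all nilpotent $n\times n$ matrices has
codimension $n$.

For $X\in\oplus V$ let $E(X)_\lambda$ be the set of nilpotent elements of
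type $\lambda$ in $E(X)$, and put
$$
\gamma_V(\lambda)=\min_{X\in\oplus V}\ \codim_{E(X)}E(X)_\lambda .
$$
Transposition shows that $\gamma_{V^\circ}=\gamma_V$. To $Q_M$ we attach the
following function of a family of partitions $\Lambda=(\lambda_x)$:
$$
F(\Lambda)=\sum_x\gamma_{V_x}(\lambda_x)
-\sum_{x\to y}\langle\lambda_x,\lambda_y\rangle\ \in\ \mathbb Z\cup\{\infty\}.
$$
Call a function {\it strongly positive} if it is at least $1$ at every
nonzero argument, with equality at only finitely many arguments.

\begin{statement}{Proposition}
$Q_M$ is tame or of finite type if and only if $F\ge0$. It has finite type
if and only if $F$ is strongly positive.
\end{statement}

\begin{proof}
Let $N(X)$ be the set of pairs $(U,f)$ with $U\in R(X)$ and $f\in\End U$
nilpotent, and let $\delta(X)=\dim E(X)-\dim N(X)$. Projecting to $f$ and
using \eqref{frob}, we get
$$
\delta(X)=\min_\Lambda\Bigl(\sum_x\codim E(X_x)_{\lambda_x}
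-\sum_{x\to y}\langle\lambda_x,\lambda_y\rangle\Bigr).
$$
Given numbers $d_x$, the minimum of $\delta$ over the finitely many $X$ with
$\dim X_x=d_x$ therefore equals the minimum of $F$ over the finitely many
$\Lambda$ with $|\lambda_x|=d_x$. So it is enough to prove the proposition
with $\delta$ in place of $F$.

Now we project to $U$. Let $R_{s,e}\subset R(X)$ consist of those $U$ which
are sums of $s$ indecomposables and have $\dim\End U=e$. This set is
constructible, because the representations with at least $s$ summands form
the union of the images of the maps
$E(X)^*\times\prod_iR(X^i)\to R(X)$ given by the finitely many decompositions
$X\simeq X^1\oplus\dots\oplus X^s$ with $X^i\ne0$.

All orbits in $R_{s,e}$ have dimension $\dim E(X)-e$. Their codimension
$p_{s,e}$ in $R_{s,e}$ is the {\it number of parameters}, and it is zero
exactly when there are finitely many orbits. For $T\subset R_{s,e}$ the
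nonempty fibres of $E(X)^*\times T\to R_{s,e}$ have dimension at least $e$,
with equality if $T$ meets each orbit at most once. Thus
$p_{s,e}\le\dim T$ if $T$ meets every orbit, and $p_{s,e}\ge\dim T$ if it
meets each at most once.

For $U\in R_{s,e}$ the quotient of $\End U$ by its radical is a product of
matrix algebras whose orders add up to $s$. So the nilpotent elements of
$\End U$ form a set of dimension $e-s$, and
\begin{equation}\label{par}
\delta(X)=\min\{\,s-p_{s,e}\mid R_{s,e}\ne\varnothing\,\}.
\end{equation}

If $Q_M$ has finite type, all $p_{s,e}$ vanish. Then $\delta(X)\ge1$ for
$X\ne0$, with equality only for the finitely many $X$ which carry an
indecomposable. Conversely, let $\delta$ be strongly positive. If
$R_{1,e}\ne\varnothing$, then \eqref{par} gives $\delta(X)=1$ and
$p_{1,e}=0$. So only finitely many $X$ carry indecomposables, and each
carries finitely many.

If $Q_M$ is tame, every orbit in $R_{s,e}$ meets one of finitely many direct
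sums of $s$ points or lines. Hence $p_{s,e}\le s$ and $\delta\ge0$.
Conversely, if $\delta\ge0$, then always $p_{1,e}\le1$. So $Q_M$ is not
wild, and Theorem~1 applies.
\end{proof}

\nextsect
To estimate $\gamma_V$ we need a known fact on triangular matrices.

\begin{statement}{Lemma}
Let $f_1,\dots,f_t$ be nilpotent matrices of types $\mu_1,\dots,\mu_t$. In
the affine space of block upper triangular matrices with these diagonal
blocks, the matrices of type $\lambda$ have codimension
$$
\kappa\ \ge\ \tfrac12\Bigl(\|\lambda\|^2-\sum_i\|\mu_i\|^2\Bigr).
$$
\end{statement}

\begin{proof}
We first show by induction on $|\lambda|$ that, among the strictly upper
triangular matrices of order $|\lambda|$, those of type $\lambda$ have
codimension
$$
h(\lambda)=\sum_j\binom{\lambda(j)}2=\tfrac12\bigl(\|\lambda\|^2-|\lambda|\bigr).
$$
Separating the first row, write
$$
f=\begin{pmatrix}0&v\\0&g\end{pmatrix},\qquad
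f^j=\begin{pmatrix}0&vg^{j-1}\\0&g^j\end{pmatrix},
$$
and let $g$ have type $\mu$. The subspaces
$W_j=\{v\mid vg^{j-1}\in\im g^j\}$, $j\ge1$, increase with $j$ and have
codimension $\mu(j)$. Put $W_0=\varnothing$. The difference
$\rank f^j-\rank g^j$ is $0$ for $v\in W_j$ and $1$ otherwise. So $f$ has
type $\lambda$ exactly when, for some $j$, the partition $\lambda$ arises
from $\mu$ by adding $1$ to $\mu(j)$ and $v\in W_j\setminus W_{j-1}$. For
such $\mu$ and $j$ we have $j=1$ or $\mu(j-1)>\mu(j)$. Hence
$W_j\setminus W_{j-1}$ is nonempty, of codimension
$\mu(j)=h(\lambda)-h(\mu)$. This completes the induction.

Conjugation by block diagonal matrices shows that $\kappa$ depends only on
the types. Therefore the strictly upper triangular matrices of type
$\lambda$ whose diagonal blocks have types $\mu_i$ form a set of codimension
$\kappa+\sum h(\mu_i)$. This is at least $h(\lambda)$. We may assume
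$|\lambda|=\sum|\mu_i|$, and the lemma follows.
\end{proof}

\nextsect
For nonzero vectors $u,v$ in objects of $V$, write $u\le v$ if some morphism
takes $u$ to $v$. The elements of the associated poset $S(V)$ are called
{\it points}. Each point belongs to a single object. It is {\it big} if this
object has another point, and {\it small} otherwise. A non-linear vectroid
is {\it halflinear} if

1) its objects have dimension at most $2$;

2) every noninvertible morphism of rank $2$ is a sum of two morphisms of
rank $1$;

3) every big point is comparable with all points;

4) every small point is incomparable with at most one point.

\noindent
Given 1), condition 2) says that $\rank V\le1$ in the notation of [1]. The
value $0$ occurs only for $k\sqcup k$, which is treated as halflinear in
[1, Section~6] as well.

\begin{statement}{Lemma}
Let $V$ be halflinear and $X=\bigoplus A^{n_A}$. In a suitable basis $E(X)$
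consists of the block upper triangular matrices with arbitrary blocks above
the diagonal, and with the diagonal made up of arbitrary $n_A\times n_A$
matrices $f_A$ as follows. If $\dim A=2$, then two diagonal blocks are equal
to $f_A$. If $\dim A=1$, then $f_A$ occurs once, either as a block or within
a block $f_A\oplus f_B$.
\end{statement}

\begin{proof}
Let $\dim A=2$. By 3) we have $E(A)\ne k$, so $E(A)=k\oplus kr$ with
$r^2=0$. Choose a basis $w,wr$ in each such $A$, and a basis vector in each
object of dimension one. These vectors represent each point of $S(V)$ once.
Let $e_{uv}$ be the corresponding matrix units.

All $E(A)$-submodules of an object $A$ or of its dual are coordinate
subspaces. If $\varphi:A\to B$ has rank one, the span of $E(A)\varphi E(B)$
is a tensor product of two such submodules, so it is spanned by matrix
units. By 2), the space of all noninvertible morphisms $A\to B$ is then
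spanned by matrix units. By the definition of the order, these are the
$e_{uv}$ with $u\in A$, $v\in B$, $u<v$.

By 3) and 4), $S(V)$ splits into single points comparable with all others
and pairs of incomparable small points. A point outside a pair lies below
both its members or above both, so these parts are linearly ordered. Take
one diagonal block for each part.
\end{proof}

For nonzero $X\in\oplus V$ put $c(X)=\dim E(X)/(\dim X)^2$.

\begin{statement}{Proposition}
For every vectroid $V$ there is a nonzero $X\in\oplus V$ such that
$c(X)=\frac12+\frac1{2m}$ if $V=k_m$, $c(X)=\frac12$ if $V$ is halflinear,
and $c(X)<\frac12$ in all other cases.
\end{statement}

\begin{proof}
For $k_m$ take the sum of all objects. For halflinear $V$ take an object of
dimension two, or the sum of two incomparable objects of dimension one. It
remains to derive 1)--4) from the assumption that $c(X)\ge\frac12$ for all
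$X\ne0$.

Let $X$ be a sum of $l$ distinct objects and $d=\dim X$. The radical $J$ of
$E(X)$ is strictly upper triangular in some basis, so
$$
\frac{d^2}2-l\ \le\ \dim J\ \le\ \binom d2 .
$$
For $l=1$ this gives 1). Now let $\dim A=2$, and let $X=A$ or $X=A\oplus B$
with $B\ne A$. Then $(l,d)$ is $(1,2)$, $(2,3)$ or $(2,4)$, and in each case
$J$ must contain all strictly upper triangular matrices. So the
$E(X)$-submodules of $X$ form a chain, which gives 3).

A noninvertible morphism $A\to B$ of rank $2$ lies in such a $J$. It is a
sum of two elements of $J$ of rank $1$: express each of its rows through the
lowest nonzero row and the lowest row independent of that one. Taking the
components $A\to B$ of the two summands, we get 2).

Finally, if 4) fails, then by 3) there are distinct objects $A,B,C$ of
dimension one with $A$ incomparable with $B$ and $C$. But then
$c(A^2\oplus B\oplus C)\le\frac7{16}$.
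\end{proof}

\nextsect
For a partition $\lambda$ let $\beta_m(\lambda)$ be the minimum of
$\sum\|\mu_i\|^2$ over all decompositions $\lambda=\mu_1+\dots+\mu_m$ into
integer vectors. Clearly $\beta_m(\lambda)\ge\|\lambda\|^2/m$. The minimum
is attained by dividing each coordinate as evenly as possible:
\begin{equation}\label{even}
\mu_i(j)=\left\lfloor\frac{\lambda(j)+i-1}m\right\rfloor .
\end{equation}
Note that these $\mu_i$ are partitions. It follows that
$\beta_m(\lambda)=\sum_jb(\lambda(j))$, where $b(0)=0$ and
$b(d+1)-b(d)=2\lfloor d/m\rfloor+1$. In particular $b$ is convex.

\begin{statement}{Proposition}
If $V$ is halflinear, then $\gamma_V(\lambda)\ge\frac12\|\lambda\|^2$. If
$V=k_m$, then $\gamma_V(\lambda)=\frac12\|\lambda\|^2+\frac12\beta_m(\lambda)$.
\end{statement}

\begin{proof}
Write $E(X)$ as in Lemma~4. For $k_m$ it has the same form, with the $m$
matrices $f_A$ as diagonal blocks. Fix the types $\nu_A$ of the matrices
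$f_A$; they determine the types $\mu_i$ of the diagonal blocks. By Lemma~3
the corresponding part of $E(X)_\lambda$ has codimension at least
\begin{equation}\label{low}
\tfrac12\|\lambda\|^2+\sum_A\|\nu_A\|^2-\tfrac12\sum_i\|\mu_i\|^2 .
\end{equation}
As $\|\nu_A+\nu_B\|^2\le2\|\nu_A\|^2+2\|\nu_B\|^2$, we have
$\sum\|\mu_i\|^2\le2\sum\|\nu_A\|^2$. This proves the first assertion.

For $V=k_m$ the bound \eqref{low} equals
$\frac12\|\lambda\|^2+\frac12\sum\|\mu_i\|^2$. Suppose that the part in
question contains a matrix $f$, and put $\sigma=\sum\mu_i$. The rank of
$f^j$ is at least the sum of the ranks of its diagonal blocks, so
$$
\sigma(1)+\dots+\sigma(j)\ \ge\ \lambda(1)+\dots+\lambda(j)
$$
for all $j$, with equality for large $j$. By the majorization inequality
[4, Theorem~108], these conditions imply
$\sum b(\sigma(j))\ge\sum b(\lambda(j))$ for convex $b$. Thus
$\sum\|\mu_i\|^2\ge\beta_m(\sigma)\ge\beta_m(\lambda)$, which gives the lower
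bound.

For the upper bound take $\mu_i$ from \eqref{even}, the object $X$ with
block sizes $|\mu_i|$, and a block diagonal $f$ with blocks of types
$\mu_i$. Its conjugacy class under $E(X)^*$ lies in $E(X)_\lambda$. The
codimension of this class is the dimension of the centralizer of $f$ in
$E(X)$, which by \eqref{frob} is
$\sum_{i\le l}\langle\mu_i,\mu_l\rangle
=\frac12\|\lambda\|^2+\frac12\beta_m(\lambda)$.
\end{proof}

\nextsect
Let $G(Q)$ be the underlying graph of $Q$. Call $Q_M$ {\it halflinear} if
every $V_x$ is linear or halflinear. In that case the graph $G(Q_M)$ is
obtained from $G(Q)$ by attaching a chain of $m-1$ new vertices to each $x$
with $V_x=k_m$, and two new leaves to each $x$ with halflinear $V_x$.

The {\it Tits form} of a graph is $\sum d_x^2-\sum d_xd_y$, the sums running
over its vertices and edges. A connected graph is a Dynkin diagram exactly
when this form is positive definite. It is an extended Dynkin diagram (the
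loop $\tilde A_0$ included) exactly when the form is positive semidefinite
but not definite [5,~\S4].

\begin{statement}{Theorem}
{\rm(Roiter [1].)} A halflinear $Q_M$ has finite type (is tame) if and only
if $G(Q_M)$ is a Dynkin diagram (an extended Dynkin diagram).

Let some $V_a$ be neither linear nor halflinear. Then $Q_M$ has finite type
(is tame) if and only if both of the following conditions hold:

{\rm(i)} $G(Q)$ is a chain $A_n$ with consecutive vertices
$a=a_1,\dots,a_n$, where $V_{a_i}=k$ for $1<i<n$ and $V_{a_n}=k_m$ for some
$m\ge1$;

{\rm(ii)} the vectroid $V\sqcup k_{m+n-3}$ has finite type (is tame), where
$V=V_a$ if the arrow at $a$ ends there, and $V=V_a^\circ$ if it starts there.
\end{statement}

\begin{proof}
Choose $X_x\in\oplus V_x$ as in Proposition~4, and put $c_x=c(X_x)\le1$ and
$$
q(d)=\sum_xc_xd_x^2-\sum_{x\to y}d_xd_y .
$$
If each $d_x\ge0$ is a multiple of $\dim X_x$, the zero endomorphism of a
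power of $X_x$ gives $\gamma_{V_x}((d_x))\le c_xd_x^2$. Hence
$F(\Lambda)\le q(d)$ for the one-part partitions $\lambda_x=(d_x)$. The form
$q$ has rational coefficients and does not increase when all $d_x$ are
replaced by their absolute values. So $q$ is positive semidefinite if
$F\ge0$, and positive definite if $F$ is strongly positive.

\smallskip
a) {\it Let $Q_M$ be halflinear.} Proposition~5 gives
$\gamma_{V_x}(\lambda)\ge c_x\|\lambda\|^2$, whence
$$
F(\Lambda)\ \ge\ \sum_jq\bigl((\lambda_x(j))_x\bigr).
$$
If $q$ is positive semidefinite, then $F\ge0$. If $q$ is positive definite,
then $F(\Lambda)\ge\varepsilon\sum\|\lambda_x\|^2$ for some $\varepsilon>0$;
as the finite values of $F$ are integers, $F$ is strongly positive. By
Proposition~2, $Q_M$ has finite type exactly when $q$ is positive definite,
and is tame exactly when $q$ is positive semidefinite but not definite.

We compare $q$ with the Tits form of $G(Q_M)$. A vertex marked by $k_m$,
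together with its chain, contributes to the latter
$$
\sum_{i=1}^m(z_i^2-z_iz_{i+1})
=c_xd_x^2+\frac12\sum_{i=1}^m\Bigl(z_i-z_{i+1}-\frac{d_x}m\Bigr)^2,
$$
where $z_1=d_x$ and $z_{m+1}=0$. A vertex with two new leaves contributes
$$
d_x^2+y^2+z^2-d_xy-d_xz
=c_xd_x^2+\Bigl(y-\frac{d_x}2\Bigr)^2+\Bigl(z-\frac{d_x}2\Bigr)^2 .
$$
So the Tits form is $q(d)$ plus a sum of squares which, for given $d$,
vanishes at exactly one value of the new variables. It is therefore positive
definite, or semidefinite, exactly when $q$ is. This proves the first part.

\smallskip
b) {\it Let $V_a$ be neither linear nor halflinear, and let $Q_M$ be tame or
of finite type.} Then $c_a<\frac12$ and $q\ge0$. We prove (i).

The inequality $q(1,\dots,1)\ge0$ shows that there are fewer arrows than
vertices, so $G(Q)$ is a tree. Given a vertex $x$, let $d$ be $2$ on the
path from $a$ to $x$, $1$ on the $t$ neighbours of $x$ outside this path,
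and $0$ elsewhere. For $x=a$ we get $0\le q(d)\le4c_a-t$, so $t\le1$. For
$x\ne a$ we get
$$
0\ \le\ q(d)\ \le\ 4c_a+4c_x-4-t\ <\ 4c_x-2-t .
$$
Again $t\le1$, so $G(Q)$ is a chain starting at $a$. If $x\ne a$ and $t=1$,
then $c_x>\frac34$, so $V_x=k$. If $t=0$, then $c_x>\frac12$, so $V_x$ is
linear.

\smallskip
c) {\it Let {\rm(i)} hold.} Write $\lambda_i$ for the partition at $a_i$. By
Proposition~5,
$$
F(\Lambda)=\gamma_V(\lambda_1)-\tfrac12\|\lambda_1\|^2
+\tfrac12\Bigl[\,\sum_{i=1}^{n-1}\|\lambda_i-\lambda_{i+1}\|^2
+\beta_m(\lambda_n)\Bigr].
$$
Fix $\lambda_1$. The bracket is at least $\beta_{m+n-1}(\lambda_1)$, since
the $n-1$ differences and the $m$ summands of $\lambda_n$ add up to
$\lambda_1$. This value is attained: divide $\lambda_1$ into partitions
$\mu_1,\dots,\mu_{m+n-1}$ as in \eqref{even}, and put
$\lambda_i=\mu_i+\dots+\mu_{m+n-1}$. Further, only finitely many $\Lambda$
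with the given $\lambda_1$ satisfy $F(\Lambda)\le1$, and $F(\Lambda)>0$ if
$\lambda_1=0$, $\Lambda\ne0$. Hence $F$ is nonnegative, or strongly
positive, exactly when the function
$$
\lambda\ \longmapsto\ \gamma_V(\lambda)-\tfrac12\|\lambda\|^2
+\tfrac12\beta_{m+n-1}(\lambda)
$$
is. By Proposition~2, whether such a chain has finite type or is tame
depends only on $\gamma_V$ and $m+n$.

But the vectroid $V\sqcup k_{m+n-3}$ is itself given by such a chain, with
the same $\gamma_V$ and the same sum $m+n$. For $m+n=3$ this chain is
$V\leftarrow k$. For $m+n>3$ it is $V\leftarrow k\to k_{m+n-3}$, which has
the same algebras $E(X)$ and spaces $R(X)$ as $k\to V\sqcup k_{m+n-3}$.
Together with b), this proves the second part.
\end{proof}

For example, the Gelfand problem is an arrow between two halflinear
vectroids. It is tame because $q=\frac12(d_x-d_y)^2$.

Theorem~1 was used only in the last line of the proof of Proposition~2. One
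may take ``tame or of finite type'' to mean that the sums of $s$
indecomposables depend on at most $s$ parameters. By \eqref{par} this is the
condition $\delta\ge0$, so in that reading the whole of Theorem~6 is proved
without Theorem~1.

\bigskip
{\large\bf Appendix}
\smallskip

The proof in [1] starts from two special cases of the theorem: unmarked
quivers, settled by Gabriel [6], Nazarova [7] and Donovan and Freislich~[8],
and the Gelfand problem, solved by Nazarova and Roiter~[9]. It also uses
four families of wild marked quivers, whose verification is omitted
[1, Lemma~6]. A case analysis leads from the general marked quiver to these
by three kinds of reduction of a terminal arrow, and lines and planes have
to be carried through the reductions. The later paper [10] restates the
criterion by means of a numerical function, relying on~[1]. I know of no
other proof. The argument above needs none of these classifications or
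reductions. In exchange it does not list the indecomposables, and for the
straight lines it calls on [2], which makes no statement about which
problems are tame.

The ingredients have the following origins. The inequality $q\ge0$ is the
dimension count of Tits. For a poset, the minimum of $c(X)$ is its norm in
the sense of Nazarova and Roiter, and Proposition~4 for posets is
essentially Lemma~4 and Remark~1 of~[10]. For unmarked quivers, counting the
pairs $(U,f)$ according to the Jordan type of $f$ is a step in the proof of
Kac's theorem, as presented by Kraft and Riedtmann [11] and
Crawley-Boevey~[12, \S6]. Over finite fields the same count underlies Hua's
formula [13]. The formula for $h(\lambda)$ in Section~3 is the type $A$ case
of a theorem of Spaltenstein and Steinberg [14,~15], and Lemma~3 is the type
$A$ case of an inequality of Lusztig~[16,~\S1]. What the present note adds
is the observation that a marking enters this count only through the
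functions $\gamma_V$, together with Proposition~5 and the resulting proof of
the theorem.

\bigskip
\centerline{\large\bf References}

\begin{enumerate}
\itemsep0mm
\item Roiter A.V.: Representations of marked quivers, arXiv:math/0112158
(2001).

\item Sergeichuk V.V.: Canonical matrices for linear matrix problems,
{\it Linear Algebra Appl.} {\bf 317} (2000), 53--102; arXiv:0709.2485.

\item Drozd Yu.A.: Tame and wild matrix problems, {\it Lecture Notes Math.}
{\bf 832} (1980), 242--258.

\item Hardy G.H., Littlewood J.E., P\'olya G.: Inequalities, 2nd ed.,
Cambridge University Press, 1952.

\item Crawley-Boevey W.: Lectures on representations of quivers, lecture
notes, Oxford, 1992.

\item Gabriel P.: Unzerlegbare Darstellungen I, {\it Manuscripta Math.}
{\bf 6} (1972), 71--103.

\item Nazarova L.A.: Representations of quivers of infinite type,
{\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 37} (1973), 752--791.

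\item Donovan P., Freislich M.R.: The representation theory of finite graphs
and associated algebras, Carleton Math. Lecture Notes {\bf 5}, 1973.

\item Nazarova L.A., Roiter A.V.: On a problem of I.M. Gelfand,
{\it Funkts. Anal. Prilozh.} {\bf 7} (1973), 54--69.

\item Nazarova L.A., Roiter A.V.: The norm of a relation, separating
functions and representations of marked quivers, arXiv:math/0206052 (2002).

\item Kraft H., Riedtmann Ch.: Geometry of representations of quivers,
{\it London Math. Soc. Lecture Note Ser.} {\bf 116} (1986), 109--145.

\item Crawley-Boevey W.: Geometry of representations of algebras, lecture
notes, Oxford, 1993.

\item Hua J.: Counting representations of quivers over finite fields,
{\it J. Algebra} {\bf 226} (2000), 1011--1033.

\item Spaltenstein N.: The fixed point set of a unipotent transformation on
the flag manifold, {\it Indag. Math.} {\bf 38} (1976), 452--456.

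\item Steinberg R.: On the desingularization of the unipotent variety,
{\it Invent. Math.} {\bf 36} (1976), 209--224.

\item Lusztig G.: Intersection cohomology complexes on a reductive group,
{\it Invent. Math.} {\bf 75} (1984), 205--272.
\end{enumerate}

\end{document}
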